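\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tl}{\triangleleft}
\newcommand{\Dp}{\mathbb{D}_p}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dimensions $8p$ and $4p$]{Nonsemisimple Hopf algebras of dimension $8p$ with more than two group-like elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We work over an algebraically closed field of characteristic zero, and $p$ is an odd prime. We determine the nonsemisimple Hopf algebras $H$ of dimension $8p$ such that $H$ or $H^*$ has more than two group-like elements, without assuming the Chevalley property. We also prove that every nonsemisimple Hopf algebra of dimension $4p$ is pointed or has pointed dual, which completes their classification.
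\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be an odd prime. Over an algebraically closed field $\kk$ of characteristic zero, a Hopf algebra of dimension $p$ or $2p$ is a group algebra or the dual of one \cite{Zhu,Ma,Ng1}. Zhen, Liu and Yu \cite{ZLY} recently proved the same for any product of two distinct primes. Less is known in dimensions $4p$ and $8p$, where nonsemisimple examples exist. In dimension $4p$, Cheng and Ng \cite{CN} showed that a nonsemisimple $H$ is pointed as soon as $|G(H)|>2$. They proved that $H$ or $H^*$ is pointed when $p\le 11$, and left the other primes open.

In dimension $8p$, Beattie and Garc\'ia \cite{BG} restricted the orders of $G(H)$ and $G(H^*)$. Beattie, Garc\'ia, Ng and Roat \cite{BGNR} then classified the nonsemisimple Hopf algebras with the Chevalley property, that is, those whose coradical is a Hopf subalgebra. Ng and Wang \cite{NW} constructed a Hopf algebra $\mathcal N(2p,-1)$ of dimension $8p$ such that neither it nor its dual has this property. They conjectured that it is the only one up to duality, and proved this when $p=3$ and when $|G(H)|=2p$.

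In this paper we prove their conjecture, for every $p$, whenever $H$ or $H^*$ has more than two group-like elements. Every Hopf algebra classified in \cite{BGNR} satisfies this condition, so our result extends both the main theorem of \cite{BGNR} and the case $|G(H)|=2p$ of \cite{NW}. The new case is the one in which both groups are $2$-groups and one has order $4$. There we show that the Chevalley property is automatic. The same argument settles dimension $4p$ with no extra hypothesis: $H$ or $H^*$ is always pointed. We do not obtain the full conjecture in dimension $8p$. It remains open when $p\ge5$ and both $G(H)$ and $G(H^*)$ have order at most $2$.

We start from the trace congruence of \cite{ZLY} for a double coset algebra of characters. In \cite{ZLY} the relevant ideal of $H^*$ has prime dimension. Here it has dimension $2p$ or $4p$, and we recover the congruence by parity arguments of the kind used in \cite{Ng1,HN}. Counting then produces a Hopf subalgebra of index $p$ in $H^*$ but gives no contradiction, since examples exist. To finish, we use a twisted adjoint action to show that the square of the antipode is trivial on a coideal subalgebra of dimension $p$. One step, in Lemma \ref{l:small}, adapts an argument of Hanaki and Uno \cite{HU} on association schemes of prime order.

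Section \ref{s:prelim} fixes notation and contains the lemmas on characters and on the twisted adjoint action. Section \ref{s:8p} leads to the classification in dimension $8p$, which is Theorem \ref{t:8p}. Dimension $4p$ is settled in Theorem \ref{t:4p} of the last section.

\section{Preliminaries}\label{s:prelim}
\subsection{Definitions and Conventions}\label{ss:conv}
All Hopf algebras and modules are finite-dimensional over $\kk$, and $\Sc$ denotes any antipode. We write $\Delta(h)=h_1\ot h_2$, $f\rightharpoonup h=h_1f(h_2)$ and $h\leftharpoonup f=f(h_1)h_2$. A Hopf algebra is \emph{basic} if its dual is pointed. Left $H$-modules are identified with right $H^*$-comodules. The projective cover of $V$ is $P(V)$, and $\kk_\beta$ is the one-dimensional module given by $\beta\in G(H^*)$. Throughout,
$$N=\dim H,\qquad G=G(H^*),\qquad e=\frac1{|G|}\sum_{\beta\in G}\beta\in H^*.$$
We use the following standard facts.
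\begin{enumerate}
\item[(F1)] $H$ is semisimple if and only if $H^*$ is, if and only if $\Sc^2=\id$ \cite{LR1,LR2}. If $G(H)$ and $G$ are $2$-groups, then the order of $\Sc$ is a power of $2$, by Radford's formula for $\Sc^4$ \cite{Ra1}.
\item[(F2)] Let $\Lambda\in H$ be a left integral and $\lambda\in H^*$ a right integral with $\lambda(\Lambda)=1$. For $a\in H$ and $f\in H^*$, the map $h\mapsto \Sc^2(h\leftharpoonup f)\,a$ has trace $\lambda(a)f(\Lambda)$ \cite{Ra2}. In particular, $h\mapsto\Sc^2(h)a$ has trace zero if $H$ is not semisimple.
\item[(F3)] Hopf modules relative to a Hopf subalgebra $A\subseteq H$, and $H$ itself, are free over $A$ \cite{NZ}.
\item[(F4)] A simple module $V$ occurs $\dim P(V)$ times in a composition series of $H$. The socle of $P(V)$ is obtained from $V$ by twisting by $\Sc^{\pm2}$ and tensoring with some $\kk_\beta$ \cite[Lemma 1.1]{Ng2}. Thus $\dim P(V)\geq2\dim V$ if $V$ is not projective.
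\item[(F5)] For a Hopf algebra epimorphism $\pi:H\to\overline H$, the space $B=\{b\in H\mid\pi(b_1)\ot b_2=1\ot b\}$ is a subalgebra with $\Delta(B)\subseteq B\ot H$. It is stable under $\Sc^2$ and under the maps $b\mapsto\Sc(h_1)bh_2$. Moreover, $\dim H=\dim B\dim\overline H$ and $\ker\pi=B^+H$ \cite{Sch}.
\end{enumerate}
Suppose that a subgroup $G'\subseteq G$ fixes a simple module $V$ under tensoring on one side. Then $|G'|$ divides $(\dim V)^2$, by (F3) applied to the coefficient coalgebra $C_V\subseteq H^*$. If $V$ is also projective, then its tensor product with a dual is projective and maps onto $\kk_\beta$ for each $\beta\in G'$. Hence
\begin{equation}\label{e:stab}
|G'|\dim P(\kk)\le(\dim V)^2 .
\end{equation}

\subsection{On characters and the antipode}
Let $\Ch(H)\subseteq H^*$ be the ring of integer combinations of characters $\chi_V$. We write $\dim a=a(1)$ for $a\in\Ch(H)\ot\kk$. By the character of a right module we mean the trace of the action, which also lies in $\Ch(H)$. The regular character satisfies $a\chi_H=\chi_Ha=(\dim a)\chi_H$, so $\phi=\chi_H/N$ is an idempotent.

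Dually, let $L_a$ denote left multiplication by $a$ on $H^*$, and define $\psi\in H$ by $a(\psi)=\Tr(L_a)/N$. Then $\psi$ is a cocommutative idempotent with $\eps(\psi)=1$ and $\Sc^2(\psi)=\psi$ (cf.\ \cite{LR2}). As in \cite[Lemma 2.1]{ZLY}, it follows that
\begin{equation}\label{e:div}
\Tr(L_{\chi_V})=N\dim\psi V\in N\Z .
\end{equation}

A sum of an odd number of roots of unity of $2$-power order is nonzero, since it is congruent to $1$ modulo a prime above $2$. This is the source of the next lemma.

\begin{lem}\label{l:parity}
Assume that $H$ is nonsemisimple and that the order of $\Sc$ is a power of $2$. Let $f\in H^*$ be an idempotent with $\Sc(f)=f$.
\begin{enumerate}
\item[$(a)$] $\dim fH^*=\dim H^*f$ is even.
\item[$(b)$] If $G(H)$ and $G$ are trivial, then $4$ divides $\dim H^*f$.
\item[$(c)$] If $V$ is a simple projective module fixed by $G$ on both sides, then $(\dim V)^2/|G|$ is even.
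\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ The antipode exchanges the two spaces, and $\Sc^2$ has trace zero on $H^*f$ by (F2).

$(b)$ Here $\Sc^4=\id$. A nonzero integral $\Lambda\in H$, viewed as a functional on $H^*$, satisfies $\Lambda\circ\Sc=\Lambda$ and $\Lambda(ab)=\Lambda(b\Sc^2(a))$ \cite{Ra2}. The nondegenerate form $(a,b)=\Lambda(\Sc(a)b)$ on $H^*$ therefore satisfies $(af,b)=(a,bf)$ and $(b,a)=(a,\Sc^2b)$, and $\Sc^2$ is an isometry. So the $(-1)$-eigenspace of $\Sc^2$ on $H^*f$ is symplectic and has even dimension. Since the trace of $\Sc^2$ on $H^*f$ is zero, the two eigenspaces have the same dimension.

$(c)$ By (F4), $C_V$ is stable under $\Sc^2$. The central idempotent $z\in H$ of the block of $V$ gives a projection $a\mapsto a\leftharpoonup z$ of $H^*$ onto $C_V$. Every $\beta\in G$ vanishes on the integrals of $H$, hence so does $e$. Applying (F2) to $H^*$, we see that $\Sc^2$ has trace zero on $C_Ve$. This space has dimension $(\dim V)^2/|G|$ by (F3).
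\end{proof}

\subsection{On a twisted adjoint action}
We make $H$ a right $H$-module by
$$a\tl h=\Sc(h_2)\,a\,h_1 ,$$
as in the theory of anti-Yetter--Drinfeld modules \cite{HKRS}. Note that
\begin{equation}\label{e:ayd}
\Delta(a\tl h)=\Sc(h_3)a_1h_1\ot(a_2\tl h_2),\qquad \eps(a\tl h)=\eps(a)\eps(h).
\end{equation}

\begin{lem}\label{l:adj}
Let $f\in\Ch(H)\ot\kk$ be a nonzero idempotent and let $H_f=f\rightharpoonup H$.
\begin{enumerate}
\item[$(a)$] $H_f$ is a left coideal and a $\tl$-submodule of dimension $\dim fH^*$. It has a trivial quotient module, and its character commutes with $G$.
\item[$(b)$] Let $\pi$ and $B$ be as in \emph{(F5)}, and let $\chi_B$ be the character of the action $b\mapsto\Sc(h_1)bh_2$. If $H_f\tl\ker\pi=0$, then $\chi_Bf=\Tr(\Sc^{-2}|_B)\,f$.
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ Clearly $\Delta(H_f)\subseteq H\ot H_f$. The dimension is as stated because $H$ is free of rank one under $\rightharpoonup$. Since $f$ is a trace, $f(a\tl h)=\eps(h)f(a)$. So \eqref{e:ayd} gives $f\rightharpoonup(a\tl h)=(f\rightharpoonup a)\tl h$, and $H_f$ is a submodule. The counit is a nonzero module map $H_f\to\kk$. For $\beta\in G$, the bijection $a\mapsto a\leftharpoonup\beta$ of $H_f$ satisfies
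$$(a\tl h)\leftharpoonup\beta=\beta(h_1)\beta^{-1}(h_3)\,(a\leftharpoonup\beta)\tl h_2 .$$
Hence the character $\chi$ of $H_f$ equals $\beta\chi\beta^{-1}$.

$(b)$ Let $a\in H_f$ and $b\in B$. As $\pi(b)=\eps(b)1$, we have $a\tl b=\eps(b)a$. Since $\Delta(b)\in B\ot H$, this gives
$$ab=\Sc^2(b_2)(a\tl b_1)=\Sc^2(b)\,a.$$
Since $\Delta(a)\in H\ot H_f$, it follows that
$$\Sc(a_1)ba_2=\Sc(a_1)a_2\Sc^{-2}(b)=\eps(a)\Sc^{-2}(b).$$
Thus $\chi_B(a)=\eps(a)\Tr(\Sc^{-2}|_B)$. Now take $a=f\rightharpoonup h$ with $h\in H$ arbitrary.
\end{proof}

\section{Nonsemisimple Hopf algebras $H$ of dimension $8p$}\label{s:8p}
The first two subsections also cover dimension $4p$, for use in Section \ref{s:4p}. In them, $H$ is nonsemisimple of dimension $N=mp$ with $m\in\{4,8\}$, both $G(H)$ and $G$ are $2$-groups, and one of the following holds:
\begin{enumerate}
\item[(I)] $|G|=m/2$;
\item[(II)] $m=4$, and $G(H)$ and $G$ are trivial.
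\end{enumerate}
By (F1), the order of $\Sc$ is a power of $2$.

\subsection{Counting double cosets}
The orbits of $G\times G$ on the isomorphism classes of simple modules are called \emph{double cosets}. One of them is $G$ itself, and we let $t$ be the number of the others. For a double coset $c$ and $V\in c$, put
$$n_c=\dim V,\qquad v_c=e\chi_Ve=\frac1{|c|}\sum_{W\in c}\chi_W,\qquad h_c=\sum_{W\in c}\dim P(W)\,\chi_W=|c|\dim P(V)\,v_c .$$
Then $\sum_ch_c=\chi_H$. The $v_c$ form a basis of the $\Z_{(p)}$-algebra $\E=e(\Ch(H)\ot\Z_{(p)})e$, whose unit is $v_G=e$. The structure constants are nonnegative, so each $v_c/n_c$ acts by a stochastic matrix in the basis $\{v_{c'}/n_{c'}\}$.

\begin{lem}\label{l:local}
For every $a\in\E$, the element $a-(\dim a)e$ is nilpotent modulo $p\E$.
\end{lem}

\begin{proof}
The quotient of $\E/p\E$ by its radical is $\mathbb F_p\times C$, where the first projection is induced by $\dim$. We must show that $C=0$, so suppose not. The antipode induces an anti-automorphism of $\E$ of $2$-power order which preserves $\dim$. By averaging, we find $a\in\E$ with image $(1,0)$ and $\Sc(a)=a$.

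Fix a prime $\mathfrak p$ of $\overline{\mathbb Q}\subseteq\kk$ above $p$. Modulo $p\E$, the element $a^2-a$ is nilpotent, while $a$ and $e-a$ are not. So each eigenvalue of $a$ on $eH^*$ is congruent to $0$ or $1$ modulo $\mathfrak p$, and both residues occur. Let $f$ be the spectral idempotent of $a$ for the eigenvalues congruent to $1$. Then $\Sc(f)=f$ and $0<\dim fH^*<\dim eH^*=N/|G|$. By \eqref{e:div},
$$\dim fH^*\equiv\Tr(L_a)\equiv0\pmod{\mathfrak p}.$$
By Lemma \ref{l:parity}, $\dim fH^*$ is then divisible by $2p$ in case (I) and by $4p$ in case (II). In both cases this number is $N/|G|$, a contradiction.
\end{proof}

Let $T(a)$ be the trace of left multiplication by $a$ on $\E$. By Lemma \ref{l:local},
$$j(a)=\frac{(t+1)\dim a-T(a)}p$$
lies in $\Z_{(p)}$ for all $a\in\E$. We put $w_c=j(h_c)$, so that $w_G=0$. The next lemma is a summed form of the estimate in \cite[Section 3.2]{ZLY}.

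\begin{lem}\label{l:count}
Let $c\ne G$ be a double coset and let $V\in c$.
\begin{enumerate}
\item[$(a)$] If $a\in\E$ is integral over $\Z$, then $j(a)\in\Z$. This applies to $ue$ and to $eu$, for $u\in\Ch(H)$, whenever they lie in $\E$.
\item[$(b)$] $0<j(v_c)\le(t+1)n_c/p$.
\item[$(c)$] $\sum_{c'\neq G}w_{c'}=mt$ and $(t+1)|G|\dim P(\kk)\le mp$.
\item[$(d)$] If $s$ is the size of the left or of the right $G$-orbit of $V$, then $w_c\ge s\dim P(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ Both $T(a)$ and $\dim a$ are integers, so $j(a)\in\Z[1/p]\cap\Z_{(p)}=\Z$. If $ue\in\E$, then $(ue)^i=u^ie$ for all $i$, so $ue$ is integral because $u$ is. The case of $eu$ is symmetric.

$(b)$ The diagonal entries of the matrix of $v_c$ lie between $0$ and $n_c$, and the one at $v_G$ is zero. Hence $0\le T(v_c)\le tn_c$.

$(c)$ Multiplication by $\chi_H$ has rank one and trace $N$. So $j(\chi_H)=tN/p=mt$. Also $T(h_G)\le\sum_{c'}T(h_{c'})=N$, and $h_G=|G|\dim P(\kk)\,e$.

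$(d)$ By symmetry we consider right orbits. All those in $c$ have size $s$. Let $u$ be the sum of the characters of a set of representatives for them. Then $ue=(|c|/s)v_c$, so $j(ue)$ is a positive integer, and $w_c=s\dim P(V)\,j(ue)$.
\end{proof}

\begin{prop}\label{p:P2}
In case \emph{(I)}, either $H$ is basic or $\dim P(\kk)=2$. In the latter case, $H^*$ has a nonsemisimple pointed Hopf subalgebra $A$ of dimension $m$ whose comodules are exactly the $H$-modules with one-dimensional composition factors.
\end{prop}

\begin{proof}
Suppose that $\Ext^1(U,\kk)\ne0$ for some simple $U$ with $\dim U>1$. By duality, $P(\kk)$ has a composition factor of dimension at least $2$ besides its top and its socle. So $\dim P(\kk)\ge4$. Lemma \ref{l:count} $(c)$ gives $t+1<p/2$, and then $0<j(v_c)<n_c/2$ for $c\neq G$. By Lemma \ref{l:count} $(a)$,
\begin{equation}\label{e:no2}
\text{no simple module of dimension $2$ has a character commuting with $G$.}
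\end{equation}
We show that $w_c\ge m$ for all $c\ne G$, with strict inequality if $U\in c$. This contradicts Lemma \ref{l:count} $(c)$.

Take $V\in c$, put $n=n_c$, and let $s$ be the larger of the sizes of the left and right orbits of $V$. The corresponding stabilizer has order $|G|/s$, and $n$ is even if this stabilizer is nontrivial. By \eqref{e:no2}, $(n,s)\ne(2,1)$.

If $V=U$, then $\Ext^1(U,\kk_\beta)\ne0$ for every $\beta$ in the stabilizer. So $\dim P(U)\ge2n+|G|/s$ and $w_c\ge2ns+|G|>m$.

Now assume $w_c<m$, so that $s\dim P(V)<2|G|\le8$. If $V$ were not projective, we would have $ns<4$ and hence $(n,s)=(2,1)$. So $V$ is projective and $ns<2|G|$. The only possibilities left have $|G|=4$ and $(n,s)\in\{(2,2),(4,1),(6,1)\}$. The first contradicts \eqref{e:stab}, and the third contradicts Lemma \ref{l:parity} $(c)$. In the second, \eqref{e:stab} gives $\dim P(\kk)=4$, so $P(\kk)$ has a unique composition factor of dimension $2$. Its character commutes with $G$ because $\kk_\beta\ot P(\kk)\ot\kk_{\beta^{-1}}\cong P(\kk)$. This contradicts \eqref{e:no2}.

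Hence no such $U$ exists. By tensoring and dualizing, there are no nonsplit extensions in either direction between a one-dimensional module and a larger simple module. So the modules with one-dimensional composition factors form a union of blocks, which is closed under tensor products. Their matrix coefficients span a pointed Hopf subalgebra $A\subseteq H^*$ of dimension $|G|\dim P(\kk)$, and $A$ is nonsemisimple since $P(\kk)\neq\kk$. By (F3), $\dim P(\kk)$ divides $2p$. By Lemma \ref{l:parity} $(a)$ applied to $A^*$, $\dim P(\kk)=\dim Ae$ is even. Therefore $\dim P(\kk)=2$ or $A=H^*$.
\end{proof}

\subsection{A Hopf subalgebra of index $p$}
In this subsection we assume (I) and $\dim P(\kk)=2$, and $A$ is as in Proposition \ref{p:P2}. Since $P(V)$ is a summand of $V\ot P(\kk)$, its composition factors lie in the double coset of $V$. Therefore
$$H^*=\bigoplus_cC_c$$
as a coalgebra, where $C_c$ is the largest subcomodule whose composition factors lie in $c$. The comodule $C_c$ has character $h_c$. We have $C_G=A$ and $AC_c=C_c=C_cA$. Put $z_c=h_c/m$ and $k_c=\dim z_c$. By (F3), $k_c$ is a positive integer. Moreover, $z_G=e$ and $\sum_ck_c=p$.

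\begin{lem}\label{l:int}
Each $z_c$ is integral over $\Z$, and $j(z_c)=1$ for $c\ne G$. If $u\in\Ch(H)$ commutes with $G$ and is supported on $c$, then $k_c$ divides $\dim u$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the Grothendieck group of Hopf modules with a left $A$-action and a right $H^*$-coaction. It is a torsion-free right $\Ch(H)$-module under the tensor product, and taking characters is a $\Ch(H)$-linear map $\chi:\Gamma\to\Ch(H)$. Put
$$\Gamma_0=\{\xi\in\Gamma\mid[A]\chi(\xi)=m\xi\}.$$
This is a submodule and $\Gamma/\Gamma_0$ is torsion-free. It contains $[A]$, because $A\ot\kk_\beta\cong A$ for $\beta\in G$.

We check that $[C_c]\in\Gamma_0$. For an $A$-module $W$, let $W\bullet H^*$ be the Hopf module $W\ot H^*$ with the diagonal action and the coaction of the second factor. The map $a\ot b\mapsto a_1\ot a_2b$ shows that $[A]\chi_H=[A\bullet H^*]$. Since $H^*$ is free of rank $p$ over $A$, the fundamental theorem of Hopf modules gives
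$$p[A\bullet H^*]=[H^*\bullet H^*]=N[H^*].$$
So $[H^*]\in\Gamma_0$. The group $\Gamma$ is a direct sum indexed by the double cosets, and $\xi\mapsto[A]\chi(\xi)$ preserves the summands. Hence $[C_c]\in\Gamma_0$.

By (F3), the functor $C_c\ot_A-$ is exact. It induces an endomorphism $F$ of $\Gamma$ such that $F([A]u)=[C_c]u$ for $u\in\Ch(H)$. For $\xi\in\Gamma_0$ we get $mF(\xi)=[C_c]\chi(\xi)$. Thus $F(\xi)\in\Gamma_0$ and $\chi(F\xi)=z_c\chi(\xi)$. Starting from $\xi=[A]$, we find that $mz_c^i\in\Ch(H)$ for all $i\geq1$. So $z_c$ is integral.

By Lemma \ref{l:count}, the $t$ numbers $j(z_c)$ with $c\ne G$ are positive integers with sum $t$, so they all equal $1$. For the last claim we may take $c\ne G$. Then $ue=(\dim u/k_c)z_c$, and so $\dim u/k_c=j(ue)\in\Z$.
\end{proof}

\begin{lem}\label{l:small}
There is a nonzero idempotent $f\in\E\ot\kk$ such that all composition factors of $H_f$ are one-dimensional.
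\end{lem}

\begin{proof}
We first determine $\E\ot\mathbb C$. Since $\phi$ is a central idempotent spanning an ideal and $t\geq1$, there is a simple module $M$ other than the character $\dim$. Note that $\chi_H$ acts on $M$ as zero. Let $\mathcal K$ be the set of $c$ such that $v_c/n_c$ acts on $M$ as the identity. The powers of $v_c/n_c$ are bounded, so $c\in\mathcal K$ if and only if $v_c/n_c$ has trace $\dim M$ on $M$; otherwise the trace has smaller real part.

A product of two elements $v_c/n_c$ is a convex combination of such elements. Taking traces, we see that $\mathcal K$ is closed under passing to composition factors of tensor products. So $\bigoplus_{c\in\mathcal K}C_c$ is a proper Hopf subalgebra of $H^*$ containing $A$. As $A$ has index $p$, it follows that $\mathcal K=\{G\}$.

Let $\Phi$ be the sum of the distinct Galois conjugates of the character of $M$, and let $t'=\Phi(e)$. For $c\ne G$, the number $t'k_c-\Phi(z_c)$ is positive. By Lemmas \ref{l:local} and \ref{l:int}, it is an integer divisible by $p$. These $t$ numbers add up to $t'p$, so $t'\ge t$. Since $\E$ has rank $t+1$, we conclude that $\E\ot\mathbb C\cong\mathbb C^{t+1}$ and that the $t$ characters other than $\dim$ are Galois conjugate.

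Let $\phi,f_1,\dots,f_t$ be the primitive idempotents of $\E\ot\kk$, and put $d=\dim\phi H^*$. The function $a\mapsto\Tr(L_a)$ is rational on $\E$, so the spaces $f_iH^*$ all have the same dimension $x>0$. We have $d+tx=\dim eH^*=2p$. For $c\ne G$, the equality $j(z_c)=1$ says that
$$T(z_c)=(t+1)k_c-p.$$
Therefore
$$h_c(\psi)=\tfrac1p\Tr(L_{z_c})=\tfrac1p\bigl(dk_c+x(tk_c-p)\bigr)=2k_c-x .$$
On the other hand, $h_c(\psi)=\dim u$ for $u=\sum_{V\in c}\dim(\psi V)\chi_{P(V)}$. This element commutes with $G$ because $\psi$ is cocommutative. By Lemma \ref{l:int}, $2k_c-x$ is a nonnegative multiple of $k_c$. So $k_c\in\{x/2,x\}$.

Let $k$ be the least $k_c$ with $c\ne G$. Since $T(z_c)\ge0$, we have $1+\sum_{c\ne G}k_c=p\le(t+1)k$. So no $k_c$ equals $2k$. Hence $k_c=k$ for all $c\ne G$, $tk=p-1$, and $x\in\{k,2k\}$.

We now apply Lemma \ref{l:adj} $(a)$. If $x=2k$, then $H_\phi$ has dimension $d=2$ and has a trivial quotient, so we take $f=\phi$. If $x=k$, then $H_{f_1}$ has dimension $k$ and has a trivial quotient. For $c\ne G$, the part of its character supported on $c$ commutes with $G$ and has dimension less than $k$. It vanishes by Lemma \ref{l:int}, so we take $f=f_1$.
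\end{proof}

\begin{prop}\label{p:chev}
Assume \emph{(I)} and $\dim P(\kk)=2$. Then $m=8$ and $H$ has the Chevalley property.
\end{prop}

\begin{proof}
Let $\pi:H\to\overline H=A^*$ be dual to the inclusion, and let $B$ be as in (F5), so that $\dim B=p$. We first show that $\Sc^2|_B=\id$.

Take $f$ as in Lemma \ref{l:small}. Then $\ker\pi$ annihilates $H_f$. By Lemma \ref{l:adj} $(b)$, the number $\tau=\Tr(\Sc^{-2}|_B)$ is an eigenvalue of $e\chi_Be\in\E$. Since $\dim(e\chi_Be)=p$, Lemma \ref{l:local} shows that $\tau$ lies in every prime above $p$. Now $\tau$ is a sum of $p$ roots of unity of $2$-power order. So it is nonzero and lies in a cyclotomic field unramified at $p$. Thus $\tau/p$ is a nonzero algebraic integer whose conjugates all have modulus at most $1$. This forces $|\tau|=p$, so $\Sc^2|_B$ is a scalar, and the scalar is $1$ because $1\in B$.

For $b\in B$ we now have $b_1\ot b_2=b_1\ot\Sc^2(b_2)$. Hence $\Sc^2$ is the identity on the subcoalgebra generated by $B$, and so on the Hopf subalgebra $K$ generated by $B$ and $G(H)$. By (F1), $K$ is semisimple. By (F5) applied to $\pi|_K$, $p$ divides $\dim K$.

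Next consider $Y=1\tl H$, which is a left coideal by \eqref{e:ayd}. We have $1\tl h=\eps(h)1$ for $h\in K$, and $1\tl\psi=1$ because $\psi$ is cocommutative. Since $\ker\pi=B^+H$, the map $h\mapsto1\tl h$ induces a surjection $\pi(\psi)\overline H\to Y$ commuting with $\Sc^2$. Its domain has dimension $h_G(\psi)=m\,e(\psi)=m/|G|=2$. Also $Y\ne\kk1$, since otherwise $\Sc^2=\id$. So the surjection is bijective.

Write $Y=\kk1\oplus\kk y$ with $\eps(y)=0$. Then $\Delta(y)=y\ot1+g\ot y$ for some $g\in G(H)$. By \eqref{e:ayd}, $y\tl h=\gamma(h)y$ for some $\gamma\in G$. By (F2) for $\overline H$, the trace of $\Sc^2$ on $Y$ is zero. Hence
$$-y=\Sc^2(y)=g^{-1}yg=y\tl g,$$
that is, $\gamma(g)=-1$. Comparing the coefficients of $y$ in the second factor of $\Delta(y\tl h)$, we obtain
\begin{equation}\label{e:yd}
\gamma(h_2)\,\Sc(h_3)\,g\,h_1=\gamma(h)\,g\qquad\text{for all }h\in K .
\end{equation}

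Suppose that $\dim K$ is $p$ or $2p$. As $G(H)$ is a $2$-group, $K$ is not a group algebra. So $K\cong\kk^{\Dp}$ by \cite{Zhu,Ma}, where $\Dp$ is the dihedral group of order $2p$. Then $\gamma|_K$ is evaluation at an element of $\Dp$, and \eqref{e:yd} says that this element is central. So $\gamma|_K=\eps$, which contradicts $\gamma(g)=-1$.

Since $K\ne H$, we are left with $m=8$ and $\dim K=4p$. A semisimple Hopf subalgebra of index $2$ in a nonsemisimple Hopf algebra is its coradical \cite[Lemma 3.11]{BGNR}, and the proof is complete.
\end{proof}

\subsection{Hopf algebras of dimension $8p$ with more than two group-likes}
We combine the above with three known results on a nonsemisimple Hopf algebra $H$ of dimension $8p$ which is neither pointed nor basic.
\begin{enumerate}
\item[$(i)$] Either $G(H)$ and $G(H^*)$ are both $2$-groups, or one of them has order $2p$ \cite[Theorem A]{BG}.
\item[$(ii)$] If $H$ has the Chevalley property, then it is isomorphic to $R_{-1}\#A_{4p}$ or to $\mathcal H_{8p}$ \cite[Theorem 3.16]{BGNR}. These Hopf algebras come from \cite{CDMM}. The first is the bosonization of $\kk[y]/(y^2)$ by the self-dual semisimple Hopf algebra $A_{4p}$. The second is the nontrivial lifting of $\kk[y]/(y^2)$ over the dual of the group algebra of the dicyclic group of order $4p$.
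\item[$(iii)$] If $|G(H)|=2p$ and neither $H$ nor $H^*$ has the Chevalley property, then $H\cong\mathcal N(2p,-1)$ \cite[Section 6]{NW}.
\end{enumerate}

\begin{thm}\label{t:8p}
Let $p$ be an odd prime and $H$ a nonsemisimple Hopf algebra of dimension $8p$ such that $H$ or $H^*$ has more than two group-like elements. After replacing $H$ by $H^*$ if necessary, one of the following holds.
\begin{enumerate}
\item[$(a)$] $H$ is pointed, and so is described by \cite[Theorem 3.16 (a)]{BGNR}.
\item[$(b)$] $H$ is isomorphic to $R_{-1}\#A_{4p}$ or to $\mathcal H_{8p}$.
\item[$(c)$] $H$ is isomorphic to $\mathcal N(2p,-1)$.
\end{enumerate}
\end{thm}

\begin{proof}
By $(ii)$, we may assume that neither $H$ nor $H^*$ has the Chevalley property. If $G(H)$ or $G(H^*)$ has order $2p$, then $(c)$ holds by $(iii)$. Otherwise both are $2$-groups by $(i)$, and we may assume that $G=G(H^*)$ has order at least $4$. By Lemma \ref{l:parity} $(a)$, $\dim eH^*=8p/|G|$ is even, so $|G|=4$ and we are in case (I). As $H$ is not basic, Proposition \ref{p:P2} gives $\dim P(\kk)=2$. Then $H$ has the Chevalley property by Proposition \ref{p:chev}, a contradiction.
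\end{proof}

\begin{remark}
Every Hopf algebra in $(a)$--$(c)$ has more than two group-like elements. So the conjecture of \cite{NW} is now equivalent to the statement that no nonsemisimple $H$ of dimension $8p$ has both $|G(H)|\le2$ and $|G(H^*)|\le2$. We have not proved this statement. For such an $H$, the space $eH^*$ has dimension $4p$ or $8p$, and the proof of Lemma \ref{l:local} no longer applies.
\end{remark}

\section{Nonsemisimple Hopf algebras of dimension $4p$}\label{s:4p}
In dimension $4p$ no hypothesis on the group-like elements is needed. We use the following result of Natale \cite[Proposition 1.3]{Na}. If a nonsemisimple Hopf algebra is generated by a simple subcoalgebra of dimension $4$ which is stable under the antipode, then it has a nonsemisimple Hopf algebra quotient whose dual is pointed.

\begin{thm}\label{t:4p}
Let $p$ be an odd prime. Every nonsemisimple Hopf algebra of dimension $4p$ is pointed or basic.
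\end{thm}

\begin{proof}
Suppose that $H$ is neither. By \cite[Theorem I]{CN}, both $G(H)$ and $G(H^*)$ have order at most $2$. If one of them has order $2$, we may assume that it is $G(H^*)$. Then (I) holds with $m=4$, and Propositions \ref{p:P2} and \ref{p:chev} give a contradiction. So we are in case (II), and each double coset is a single simple module.

Since $H^*$ has no nonzero primitive elements, $\Ext^1(\kk,\kk)=0$. As $\kk$ is not injective, there is a simple module $U$ with $\dim U>1$ and $\Ext^1(U,\kk)\ne0$. Thus $\dim P(U)\ge5$ and $\dim P(\kk)\ge4$. By Lemma \ref{l:count} $(c)$ and $(d)$, the projective covers of the $t$ nontrivial simple modules have total dimension at most $4t$. So some nontrivial simple module $V$ has $\dim P(V)\le3$. It is projective by (F4), and $\dim V=2$ by Lemma \ref{l:parity} $(c)$.

By \eqref{e:stab}, $\dim P(\kk)=4$. The composition factors of $P(\kk)$ are therefore $\kk$, $W$ and $\kk$, with $\dim W=2$. The socle of $P(\kk)$ is trivial, so $P(\kk)$ is self-dual, and hence so is $W$. Thus $C_W\subseteq H^*$ is a simple subcoalgebra of dimension $4$ which is stable under the antipode.

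The Hopf subalgebra $L$ generated by $C_W$ has dimension $p$, $2p$ or $4p$. In the first two cases, $L$ has a nontrivial group-like element by \cite{Zhu,Ma,Ng1}. In the last case $L=H^*$, and by Natale's result $H$ contains a nonsemisimple pointed Hopf subalgebra, so $G(H)$ is nontrivial. Both conclusions contradict (II).
\end{proof}

There are four nonsemisimple pointed Hopf algebras of dimension $4p$, and exactly one of them has a nonpointed dual; see \cite[A.1]{AN} and \cite[Remark 3.1]{BGNR}. Hence, for every odd prime $p$, there are exactly five isomorphism classes of nonsemisimple Hopf algebras of dimension $4p$.

\end{document}
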